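# The Jantzen conjecture for cyclotomic $v$-Schur algebras and rational Cherednik algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shan computed the Jantzen filtrations of Weyl modules of $v$-Schur algebras at roots of unity of order at least $3$. We extend her theorem to every level and every order $e\ge2$. This proves Yvonne's conjecture, including the case $v=-1$ of the Leclerc–Thibon conjecture. We also prove the analogue for rational Cherednik algebras of type $G(\ell,1,n)$ expected by Rouquier. In each case the Jantzen filtration is the radical filtration. The proof uses a partial Fourier transform and the relative hard Lefschetz theorem.

## 1. Introduction

Fix integers $e\ge2$ and $\ell,n\ge1$, a primitive $e$-th root of unity $\zeta\in\mathbb C$, and a charge $s\in\mathbb Z^\ell$. Let $\lambda,\mu$ be $\ell$-multipartitions of $n$. Write Uglov's canonical basis [U] of the level $\ell$ Fock space of $U_q(\widehat{\mathfrak{sl}}_e)$ as
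$$G^+(\mu,s)=\sum_\lambda d^s_{\lambda\mu}(q)\,|\lambda,s\rangle .$$
As in [W1], of two boxes with equal charged content, the one in the later component is the smaller.

Call $s$ *$n$-dominant* if $s_m-s_{m+1}\ge n$ for all $m$. Every tuple of residues has an $n$-dominant lift. For such $s$ the opposite tie-breaking rule gives the same polynomials (§5). Put $s^\dagger=(-s_\ell,\dots,-s_1)$, and obtain $\lambda^\dagger$ by transposing the components of $\lambda$ and reversing their order.

Let $R=\mathbb C[[z]]$. In a highest weight $R$-category, let $\phi$ generate $\operatorname{Hom}(\Delta_R,\nabla_R)$, where $\Delta_R$ is a standard object and $\nabla_R$ is the corresponding costandard object. The *Jantzen filtration* $J^i$ is the image of $\phi^{-1}(z^i\nabla_R)$ in $\Delta_R/z\Delta_R$. It is the usual filtration defined by the contravariant form, and highest weight equivalences preserve it [Sh, §1].

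### Previously known results

- For $\ell=1$, Leclerc and Thibon [LT] conjectured that the canonical basis gives the multiplicities in the Jantzen layers of Weyl modules. Shan [Sh] proved this for $e\ge3$.
- Yvonne [Y, Conjecture 2.13] extended the conjecture to the cyclotomic $v$-Schur algebras of [DJM]. He proved that it is compatible with the Jantzen sum formula. Rouquier [Ro, §6.5] stated the corresponding expectation for Cherednik algebras and arbitrary charges.
- The specializations at $q=1$ were proved in [RSVV], [Lo] and [W1].
- The polynomials $d^s_{\lambda\mu}(q)$ are graded decomposition numbers [BK, SW, W1], and the categories are Koszul [SVV, RSVV, W1]. So these polynomials describe the *radical* filtration.

What remains is to compare the Jantzen filtration with the grading. Mathas [M, Introduction] records that this is known only in level one, and I know of no later proof. The introduction of [W1] suggests that it follows from Koszulity. Section 6 shows that more is needed, since the statement fails for some deformation directions.

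### New results

**Theorem A.** *Let $s$ be $n$-dominant, and let $\theta\in\mathbb Q^\ell$ satisfy $\theta_m-\theta_{m+1}>n-1$ for all $m$. Consider the cyclotomic $v$-Schur algebra over $R$ with parameters*
$$\mathbf v=\zeta\exp(z),\qquad \mathbf u_m=\zeta^{s_m}\exp(\theta_mz).$$
*The Jantzen filtration of every Weyl module $W(\lambda)$ is its radical filtration, and*
$$\sum_{i\ge0}[J^iW(\lambda)/J^{i+1}W(\lambda):L(\mu)]\,q^i=d^{s^\dagger}_{\lambda^\dagger\mu^\dagger}(q).$$

For $\ell=1$ this gives Shan's theorem, together with the missing case $e=2$. The choice $\theta_m=s_m-em/\ell$ is Yvonne's modular system, so Theorem A proves his conjecture. Here we read dominance as in [Y, Example 2.16], and we conjugate the charge along with the multipartitions, as the block decomposition requires. The choice $\theta=s$ gives $\mathbf u_m=\mathbf v^{s_m}$.

**Corollary.** *For these parameters, the Jantzen layers of every Specht module $S^\lambda$ of the Ariki–Koike algebra are semisimple. The multiplicity of a nonzero simple module $D^\mu$ in the $i$-th layer is the coefficient of $q^i$ in $d^{s^\dagger}_{\lambda^\dagger\mu^\dagger}(q)$.*

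For Cherednik algebras we use the parameters $(k,h_1,\dots,h_\ell)$ of [W1, §2.1].

**Theorem B.** *Let $s\in\mathbb Z^\ell$ be arbitrary, let $k>0$ be rational with denominator $e$, and put $h_m=ks_m-m/\ell$. Deform the rational Cherednik algebra of $G(\ell,1,n)$ to the parameters $(1+z)(k,h_1,\dots,h_\ell)$. The Jantzen filtration of every standard module $\Delta(\lambda)$ in category $\mathcal O$ is its radical filtration, and*
$$\sum_{i\ge0}[J^i\Delta(\lambda)/J^{i+1}\Delta(\lambda):L(\mu)]\,q^i=d^{s}_{\lambda\mu}(q).$$

Theorem 6 below allows every rational direction in an explicit open cone. It is deduced from a general Jantzen theorem for convolution algebras (Theorem 2). Shan's theorem is not used.

Lemma 1 is a relative form of the "fundamental example" of Bernstein and Lunts [BL]. Its use for filtrations of Jantzen type goes back to Grojnowski and to Soergel [So]; see also [Wi]. Fujita–Hernandez [FH], Ciubotaru [C] and Droschl [D] use related geometric arguments for tensor products and parabolically induced modules, away from roots of unity.

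Our argument rests on two further observations. First, a partial Fourier transform turns a torus action with weights of both signs into a contracting one. Second, if the deformation direction equals the weighting of Webster's algebra, then the resulting costalk and stalk give exactly the standard and costandard lattices.

## 2. A local hard Lefschetz lemma

Varieties are over $\overline{\mathbb F}_p$. Sheaves have coefficients in $\overline{\mathbb Q}_l\cong\mathbb C$, with $l\ne p$, and Tate twists are ignored. We write $D_H(X)$ for the bounded equivariant derived category, and $H^\bullet_{\mathbb G_m}(\mathrm{pt})=\mathbb C[z]$ with $\deg z=2$.

A complex is called *pure* if it comes from a pure complex over a finite field. A pure complex is a direct sum of shifts of simple pure perverse sheaves. See [BBD, §5], and [Su] for the equivariant case.

Let $U=U^0\oplus U^-$ be a representation of $\mathbb G_m$, with weight zero on $U^0$ and negative weights on $U^-$. Let
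$$\iota:U^0\to U,\qquad \jmath:U\setminus U^0\to U,\qquad \pi:U\to U^0$$
be the inclusions and the projection. On equivariant complexes $\iota^*=\pi_*$ and $\iota^!=\pi_!$, so both functors preserve purity [Br].

Let $\varpi:[U^0/\mathbb G_m]\to U^0$ be the projection. For $C\in D_{\mathbb G_m}(U^0)$ and a simple perverse sheaf $S$ on $U^0$, put
$$\mathcal H(C)=\bigoplus_i{}^pH^i(\varpi_*C),\qquad M_S(C)=\operatorname{Hom}(S,\mathcal H(C)).$$
Thus $M_S(C)$ is a graded $\mathbb C[z]$-module. If $C=\bigoplus_S S\otimes V_S$ is semisimple, with graded multiplicity spaces $V_S$, then $M_S(C)=V_S[z]$.

We have $\operatorname{Hom}^\bullet_{\mathbb G_m}(S,S')=\operatorname{Hom}^\bullet(S,S')[z]$, and the elements of $\operatorname{Hom}^{>0}(S,S')$ induce zero on $\mathcal H$. Hence, for semisimple $C$ and $C'$, the map
$$\operatorname{Hom}^\bullet_{\mathbb G_m}(C,C')\longrightarrow\bigoplus_S\operatorname{Hom}_{\mathbb C[z]}(M_S(C),M_S(C'))\tag{1}$$
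is surjective. For $C=C'$ its kernel is a nilpotent ideal.

**Lemma 1.** *Let $F\in D_{\mathbb G_m}(U)$ be a simple pure perverse sheaf. The natural map $M_S(\iota^!F)\to M_S(\iota^*F)$ is injective. There is a homogeneous basis $(m_j)$ of $M_S(\iota^!F)$ such that $(z^{-\deg m_j}m_j)$ is a basis of $M_S(\iota^*F)$.*

*Proof.* If $F$ is supported on $U^0$, the two modules are equal and generated in degree $0$. Assume otherwise. Then $\iota^!F\in{}^pD^{>0}$ and $\iota^*F\in{}^pD^{<0}$. So the first module is free on generators of positive degree, and the second is free on generators of negative degree.

Put $N(F)=\mathcal H(\pi_*\jmath_*\jmath^*F)$. We claim that $N(F)$ lives in finitely many degrees and that
$$z^i:N(F)^{-1-i}\xrightarrow{\ \sim\ }N(F)^{-1+i}\qquad(i\ge0).\tag{2}$$

Suppose first that all weights of $U^-$ equal $-1$. Then $(U\setminus U^0)/\mathbb G_m=U^0\times\mathbb P(U^-)$, and $\jmath^*F$ descends to $\bar F[1]$ with $\bar F$ pure perverse. The class $z$ becomes $\pm c_1(\mathcal O(1))$. The claim is then the relative hard Lefschetz theorem [BBD, 5.4.10].

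In general, raising the coordinates of $U^-$ to suitable powers gives a finite surjective equivariant map $f:\tilde U\to U$ over $U^0$, where $\tilde U$ has weights $0$ and $-1$. We have $f^*F\in{}^pD^{\le0}$. Looking at a generic point of the support shows that ${}^pH^0(f^*F)\ne0$. Choose a simple pure quotient $\tilde F$ of this perverse sheaf; it is equivariant because $\mathbb G_m$ is connected. Adjunction gives a nonzero map from $F$ to the semisimple perverse sheaf $f_*\tilde F$. So $N(F)$ is a direct summand of $N(f_*\tilde F)=N(\tilde F)$, and the claim follows.

Apply $\mathcal H$ to the triangle $\iota^!F\to\iota^*F\to\pi_*\jmath_*\jmath^*F\to$. The connecting maps vanish, since $N(F)$ is $z$-torsion and $\mathcal H(\iota^!F)$ is torsion-free. As $\mathcal H(\iota^*F)$ is semisimple in each degree, we get an exact sequence
$$0\to M_S(\iota^!F)\to M_S(\iota^*F)\to\operatorname{Hom}(S,N(F))\to0 .$$
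By (2), the last term is a direct sum of modules $\mathbb C[z]/(z^d)$ generated in degree $-d$.

The graded Smith normal form gives a homogeneous basis $(m'_j)$ of the middle term such that the elements $m_j=z^{d_j}m'_j$ form a basis of the first. The degree bounds force $d_j>0$. By the Krull–Schmidt theorem, $\deg m'_j=-d_j$. Hence $\deg m_j=d_j$. ∎

## 3. A Jantzen theorem for convolution algebras

Let $G\supset B\supset T$ be a connected reductive group, a Borel subgroup and a maximal torus, with Weyl group $\mathfrak W$. For $H\subset G$ put $\tilde H=H\times\mathbb G_m$. Let $E$ be a representation of $\tilde G$, and let $(E_c)_{c\in\mathcal C}$ be a finite family of $\tilde B$-stable subspaces. Define
$$\pi_c:X_c=G\times^BE_c\to E,\qquad \mathcal L_c=\pi_{c*}\mathbb C[\dim X_c],$$
$$X=\bigsqcup_c X_c,\qquad \mathcal L=\bigoplus_c\mathcal L_c,\qquad A=\operatorname{End}^\bullet_{\tilde G}(\mathcal L).$$
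Let $1_c\in A$ be the projection onto $\mathcal L_c$. The ring $\mathcal P=H^\bullet_{\tilde G}(X_c)=H^\bullet_{\tilde T}(\mathrm{pt})$ maps to $1_cA1_c$. We view its elements as polynomials $f(y,z)$ with $y\in X_*(T)\otimes\mathbb C$.

Write $\mathcal L=\bigoplus_F F\otimes D_F$, where the $F$ are distinct simple perverse sheaves. The $D_F$ are graded simple $A$-modules. By relative hard Lefschetz, the graded dimension of each $1_cD_F$ is symmetric about $0$.

The algebra $A$ is graded Morita equivalent to $A^\flat=\operatorname{End}^\bullet_{\tilde G}(\bigoplus F)$, which is nonnegatively graded with semisimple degree zero part. Write $N\mapsto N^\flat$ for the equivalence. The *grading filtration* $\Gamma^i$ of a finite-dimensional graded $A$-module $N$ is defined by $(\Gamma^iN)^\flat=(N^\flat)^{\ge i}$. Its $i$-th layer is a direct sum of modules $D_F$ with degrees raised by $i$.

Let $\rho$ be a dominant cocharacter of $T$. Decompose $E=E^+\oplus E^0\oplus E^-$ according to the signs of the weights of $(\rho,1):\mathbb G_m\to\tilde T$.

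**Theorem 2.** *Let $c\in\mathcal C$ satisfy $E^+\subset E_c\subset E^+\oplus E^0$. Let $\Delta$ be a graded $A$-module, free of finite rank over $\mathbb C[z]$, and let $w\in\Delta$ have degree $0$. Assume that:*

1. *$\Delta\otimes_{\mathbb C[z]}\mathbb C(z)$ is simple;*
2. *$\Delta=Aw$ and $1_c\Delta=\mathbb C[z]w$;*
3. *$fw=f(z\rho,z)w$ for all $f\in\mathcal P$.*

*Put $\nabla=\{m\in\Delta[z^{-1}]:1_cAm\subset\mathbb C[z]w\}$, and let $J^i$ be the image of $\Delta\cap z^i\nabla$ in $\Delta/z\Delta$. Then $J^i=\Gamma^i(\Delta/z\Delta)$ for all $i$.*

*Proof.* From now on $\mathbb G_m$ acts through $(\rho,1)$, and "morphism" means an element of $\operatorname{Hom}^\bullet_{\mathbb G_m}$. Let $P\supset B$ be the parabolic subgroup of $\rho$, and let $G^0$ be the centralizer of $\rho$. Put
$$Y=P\times^BE_c\subset X_c,\qquad K=\pi_{c*}\mathbb C_Y .$$

**Step 1: restriction to $\mathbb G_m$.** The variety $E_{c'}\times_EX$ is a vector bundle over each Schubert cell in each copy of $G/B$. Hence it is paved by affine spaces, and so are $X\times_EX$ and $Y\times_EX$. These varieties have no odd Borel–Moore homology. Their equivariant Borel–Moore homology is therefore free over the equivariant cohomology of a point, and restriction to a connected subgroup is given by base change.

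These homology groups compute the relevant Hom spaces [CG, §8.6]. Consequently
$$\bar A:=\operatorname{End}^\bullet_{\mathbb G_m}(\mathcal L)=A\otimes_{H^\bullet_{\tilde G}(\mathrm{pt})}\mathbb C[z]$$
is a quotient of $A$, and the map $\operatorname{Hom}^\bullet_{\tilde P}(\mathcal L,K)\to\operatorname{Hom}^\bullet_{\mathbb G_m}(\mathcal L,K)$ is surjective. The ring $H^\bullet_{\tilde G}(\mathrm{pt})$ is central in $A$, so hypotheses 2 and 3 make $\Delta$ an $\bar A$-module.

**Step 2: two factorizations.** We prove the following.

(a) Every morphism $\mathcal L\to K$ or $K\to\mathcal L$ factors through $\mathcal L_c$.

(b) For some homogeneous $f\in\mathcal P$ with $f(\rho,1)\ne0$, the morphism $f:\mathcal L_c\to\mathcal L_c$ factors through $K$.

Since $X_c=G\times^PY$, adjunction and the induction equivalence give, up to shift,
$$\operatorname{Hom}^\bullet_{\tilde G}(\mathcal L,\mathcal L_c)=\operatorname{Hom}^\bullet_{\tilde G}(\pi_c^*\mathcal L,\mathbb C_{X_c})\cong\operatorname{Hom}^\bullet_{\tilde P}(\pi_c^*\mathcal L|_Y,\mathbb C_Y)=\operatorname{Hom}^\bullet_{\tilde P}(\mathcal L,K).$$
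This isomorphism is composition with the restriction map $\mathcal L_c\to K$. Together with Step 1, it proves (a) for morphisms $\mathcal L\to K$. Verdier duality gives the other half.

For (b), choose a homogeneous $g\in\mathcal P$ with $g(\rho,1)\ne0$ and with $g(\rho',1)=0$ for all other $\rho'\in\mathfrak W\rho$. The fixed points of $X_c\setminus Y$ lie over the varieties $G^0\sigma B/B$ with $\sigma\in\mathfrak W$ and $\sigma^{-1}\rho\ne\rho$. There $g$ restricts to $g(z\sigma^{-1}\rho,z)=0$ plus a nilpotent class. By the localization theorem, a power $f$ of $zg$ vanishes in $H^\bullet_{\mathbb G_m}(X_c\setminus Y)$. So $f:\mathbb C_{X_c}\to\mathbb C_{X_c}$ factors through the $!$-restriction of $\mathbb C_{X_c}$ to the smooth closed subvariety $Y$. That restriction is a shift of $\mathbb C_Y$. Applying $\pi_{c*}$ proves (b).

**Step 3: Fourier transform.** Put $U=(E^+)^*\oplus E^0\oplus E^-$. All its weights are nonpositive, and $U^0=E^0$. Let
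$$\Phi:D_{\mathbb G_m}(E)\to D_{\mathbb G_m}(U)$$
be the Fourier–Deligne transform along $E^+$. It is defined equivariantly because the pairing of $E^+$ with its dual is invariant. It is a $\mathbb C[z]$-linear equivalence that preserves perversity and purity [KL, §2; La, §1].

We have $Y=E^+\times Y^0$, where $Y^0=G^0\times^{B\cap G^0}(E_c\cap E^0)$. Hence $K=\mathbb C_{E^+}\boxtimes C\boxtimes\mathbb C_{\{0\}}$, where the pure complex $C$ is the direct image of $\mathbb C_{Y^0}$ on $E^0$. Therefore
$$\Phi K\cong\iota_*C\quad\text{up to shift}.\tag{3}$$

A power of $z$ kills $\jmath_!\jmath^*\Phi\mathcal L$. So $\bar A\to\operatorname{End}^\bullet_{\mathbb G_m}(\iota^*\Phi\mathcal L)$ becomes an isomorphism after inverting $z$. By (1), the simple $\bar A\otimes\mathbb C(z)$-modules are the nonzero modules $M_S(\iota^*\Phi\mathcal L)\otimes\mathbb C(z)$. Choose the $S$ that corresponds to $\Delta$, and put
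$$M^!=M_S(\iota^!\Phi\mathcal L),\qquad M^*=M_S(\iota^*\Phi\mathcal L).$$

Each summand $F$ of $\mathcal L$ remains simple on restriction to $\mathbb G_m$, since $\tilde G$ is connected. So Lemma 1 applies to $\Phi F$. It shows that $M^!\subset M^*$, with equality after inverting $z$. A nonzero homogeneous $A$-linear map $M^*\to\Delta$ identifies $M^*[z^{-1}]$ with $\Delta[z^{-1}]$, up to a shift of grading.

The element $f$ of (b) does not kill $w$. By (b) and (3), it follows that $M_S(C)\ne0$.

**Step 4: identifying the lattices.** The module $M_S(C)$ is nonzero and free. By (1), every element of $M^!$ therefore lies in the image of a map induced by a morphism $C\to\iota^!\Phi\mathcal L$. By adjunction and (3), this morphism comes from a morphism $K\to\mathcal L$. By (a), the latter factors through $\mathcal L_c$. Thus
$$M^!=A1_cM^! .$$

Dually, every $\mathbb C[z]$-linear form on $M^*$ factors through a map $M^*\to M_S(C)$ induced by a morphism $\mathcal L\to K$. By (a), it factors through the map $M^*\to1_cM^*$ given by some element of $1_cA$. So if $m\in M^*[z^{-1}]$ satisfies $1_cAm\subset1_cM^*$, then all these forms take values in $\mathbb C[z]$ on $m$. As $M^*$ is free,
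$$M^*=\{m\in M^*[z^{-1}]:1_cAm\subset1_cM^*\}.$$

The graded rank one lattices $1_cM^!$ and $1_cM^*$ are generated by $z^aw$ and $z^bw$, for some integers $a$ and $b$. The two displayed formulas give $M^!=z^a\Delta$ and $M^*=z^b\nabla$.

**Step 5: conclusion.** We have $(M^!)^\flat=\bigoplus_FM_S(\iota^!\Phi F)$, and similarly for $M^*$. By Lemma 1 and Step 4, there is an integer $\gamma$ and a homogeneous basis $(m_j)$ of $\Delta^\flat$ such that $(z^{\gamma-\deg m_j}m_j)$ is a basis of $\nabla^\flat$. Hence $J^i=\Gamma^{i+\gamma}$ for all $i$.

In particular, the graded dimension of $1_c(J^0/J^1)$ is symmetric about $\gamma$. But $1_c\nabla=\mathbb C[z]w$, so $1_c(J^0/J^1)=\mathbb Cw$ lies in degree $0$. Thus $\gamma=0$. ∎

## 4. Weighted KLR algebras

### 4.1. Definitions

A *weighting* is a point $\vartheta=(\kappa;\vartheta_1,\dots,\vartheta_\ell)\in\mathbb R^{1+\ell}$. Call it *regular* if $\kappa\ne0$ and
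$$\vartheta_m-\vartheta_{m'}\ne\nu\kappa\qquad\text{for }m\ne m',\ \nu\in\mathbb Z,\ |\nu|<n,\ \nu\equiv s_m-s_{m'}\pmod e.\tag{4}$$
A *region* is a connected component of the set of regular weightings. Fix a regular $\vartheta$.

For each multiset of $n$ residues, choose an enumeration $r_1,\dots,r_n\in\mathbb Z/e$ in which equal residues are consecutive. Let $\mathbf P=\mathbb C[y_1,\dots,y_n,z_0,\dots,z_\ell]$, with all variables of degree $2$. Let $\Omega$ be the set of linear forms
$$y_{j'}-y_j-z_0\quad(r_{j'}=r_j+1),\qquad\qquad y_j-z_m\quad(r_j=s_m,\ 1\le m\le\ell).$$

A *loading* is a point $\xi\in\mathbb R^n$ such that no $\varphi\in\Omega$ vanishes at $(\xi,\vartheta)$, and $\xi_j>\xi_{j+1}$ whenever $r_j=r_{j+1}$. A *chamber* $c$ is a nonempty set consisting of all loadings with a given sign vector $(\operatorname{sign}\varphi)_{\varphi\in\Omega}$.

Let $\tilde{\mathbf T}$ be the algebra of operators on $\bigoplus_c\mathbf P1_c$ generated by $\mathbf P$, the projections $1_c$, and the following operators.

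- The map $t_{c'c}:\mathbf P1_c\to\mathbf P1_{c'}$ multiplies by the product of the $\varphi$ that are positive on $c'$ and negative on $c$. Its degree is the number of signs in which $c$ and $c'$ differ.
- The divided difference $\partial_j1_c$ in $y_j,y_{j+1}$ is included whenever $r_j=r_{j+1}$ and the transposition $(j,j+1)$ preserves the sign vector of $c$. Its degree is $-2$.

This is Webster's deformed weighted KLR algebra in its faithful polynomial representation [W3, §2.2], with one loading for each chamber.

A chamber is *unsteady* if some nonempty set of coordinates can be translated simultaneously to $-\infty$ within it. Let $\mathbf T$ be the quotient of $\tilde{\mathbf T}$ by the ideal generated by the unsteady idempotents, summed over all residue multisets. Put $\mathbf T_{\mathbb C}=\mathbf T/(z_0,\dots,z_\ell)$.

For a box $\square=(a,b,m)$ in row $a$, column $b$ and component $m$, put
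$$\operatorname{res}\square=s_m+b-a\in\mathbb Z/e,\qquad x(\square)=\vartheta_m+\kappa(b-a).$$
A *$c$-tableau* of shape $\lambda$ is a residue-preserving bijection $\mathsf t$ from the boxes of $\lambda$ to $\{1,\dots,n\}$ with the following property: for $\xi\in c$, the function $\xi_{\mathsf t(\square)}-x(\square)$ is positive and strictly increasing along rows and columns.

Let $c_\lambda$ be the chamber of the loading with coordinates $x(\square)+(a+b-1)\epsilon$, for small $\epsilon>0$. We index the coordinates of this loading by the boxes of $\lambda$.

**Lemma 3.** *The graded algebra $\mathbf T$, the tableaux and the idempotents $1_{c_\lambda}$ depend only on the region of $\vartheta$.*

*Proof.* Put $\xi_0=0$. A chamber is defined by strict inequalities of the form $\xi_{j'}-\xi_j>\text{constant}$. Such a system is solvable exactly when the constants have negative sum around every simple directed cycle. Here each such sum is either an integer multiple of $\kappa$ or one of the functions $\vartheta_m-\vartheta_{m'}-\nu\kappa$ from (4). Its sign is constant on a region, and hence so is the set of sign vectors that occur.

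The generators, unsteadiness and tableaux are determined by sign vectors. Finally, the value of each $\varphi\in\Omega$ at $(x(\square))_{\square\in\lambda}$ is a function of the same two kinds. So the sign vector of $c_\lambda$ is constant too. ∎

### 4.2. Results of Webster

We use the following published results.

**(W1) Cellularity** [W1, §§2, 4]. The algebra $\mathbf T$ is graded cellular over $\mathbb C[z_0,\dots,z_\ell]$, and its anti-involution fixes the $1_c$. For each cell module $\mathbf\Delta(\lambda)$, the space $1_c\mathbf\Delta(\lambda)$ is free on the $c$-tableaux of shape $\lambda$. The tautological $c_\lambda$-tableau gives a generator $w_\lambda$ of degree $0$ with $\langle w_\lambda,w_\lambda\rangle=1$. After completion, the cell modules are the standard objects of a highest weight category.

**(W2) Comparison** [W2, type WF; W1, §2.1, Theorem 3.9 and §4]. Over $\mathbb C[[z_0,\dots,z_\ell]]$, this category is a highest weight cover of the Ariki–Koike algebra with parameters $\mathbf v=\zeta\exp z_0$ and $\mathbf u_m=\zeta^{s_m}\exp z_m$. As such it is equivalent to:

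- the module category of the cyclotomic $v$-Schur algebra, if $\kappa<0$ and $\vartheta_1\ll\dots\ll\vartheta_\ell$;
- the Cherednik category $\mathcal O$ with parameters $k+z_0/(2\pi\sqrt{-1})$ and $h_m+z_m/(2\pi\sqrt{-1})$, if $\vartheta=(k;h_1,\dots,h_\ell)$ is as in Theorem B and $\zeta=\exp(2\pi\sqrt{-1}\,k)$.

Signs and row/column conventions vary between sources. In ours, the Jucys–Murphy elements are $\zeta^{r_j}\exp y_j$. Standard objects are labelled so that the box $(a,b,m)$ has eigenvalue $\mathbf u_m\mathbf v^{b-a}$.

**(W3) Graded multiplicities** [W1, Theorems B and C]. For the weighting $\kappa=1$, $\vartheta_m=s_m-em/\ell$, the graded decomposition numbers of $\mathbf T_{\mathbb C}$ are the $d^s_{\lambda\mu}(q)$. The basic graded algebra of $\mathbf T_{\mathbb C}$ is Koszul. The Koszulity statement rests on [SVV, RSVV, Lo].

### 4.3. Verifying the hypotheses of Theorem 2

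*Specializing in the direction $\vartheta$* means substituting $z_0=\kappa z$ and $z_m=\vartheta_mz$. Write $\Delta_z(\lambda)$ for the specialized cell module.

**Lemma 4.** *The space $1_{c_\lambda}\mathbf\Delta(\lambda)$ is free on $w_\lambda$, and*
$$y_\square w_\lambda=(z_m+(b-a)z_0)\,w_\lambda\qquad\text{for }\square=(a,b,m)\in\lambda.\tag{5}$$
*The modules $\Delta_z(\lambda)\otimes\mathbb C(z)$ are simple and have distinct central characters.*

*Proof.* Condition (4) has the following consequence for the pairs $p(\square)=(\operatorname{res}\square,x(\square))$, where $\square\in\lambda$.

> $(*)$ If $p(\square')=p(\square)+(\nu,\nu\kappa)$ with $\nu\in\{0,\pm1\}$, then the two boxes lie in the same component and their contents differ by $\nu$. If $p(\square)=(s_m,\vartheta_m)$, then $\square$ lies on the main diagonal of component $m$.

Indeed, for two boxes in different components, the absolute values of their contents $b-a$ sum to at most $n-2$. The content of a single box has absolute value at most $n-1$.

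Consider a loading $\xi_\square=x(\square)+\epsilon\eta(\square)$, where $\eta$ increases strictly along diagonals and $\epsilon$ is small. A tableau of shape $\lambda$ for this loading is a permutation $\mathsf t$ of the boxes, and it satisfies $x(\mathsf t\square)\ge x(\square)$. Summing over the boxes forces equality. By $(*)$, $\mathsf t$ preserves each diagonal. Since $\eta\circ\mathsf t$ also increases along diagonals, $\mathsf t$ is the identity.

So there is exactly one tableau if $\eta$ is positive and increases along rows and columns, and there is none otherwise. Taking $\eta=a+b-1$ proves the first assertion. In particular, each $y_\square$ acts on $w_\lambda$ by an element of the domain $\mathbb C[z_0,\dots,z_\ell]$.

Now lower one value $\eta(\square)$ by $3/2$. The resulting chamber $c'$ has no tableau of shape $\lambda$, so $t_{c_\lambda c'}t_{c'c_\lambda}w_\lambda=0$. This operator is the product of the forms that changed sign. By $(*)$, these forms are:

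- $y_\square-z_m$, if $\square=(1,1,m)$;
- $y_\square-y_{(a,b-1,m)}-z_0$, if $b>1$;
- $y_{(a-1,b,m)}-y_\square-z_0$, if $a>1$.

One of them must kill $w_\lambda$. In each case (5) follows by induction on $a+b$.

Polynomials that are symmetric in the variables of each residue are central. By (5), the central character of $\Delta_z(\lambda)$ records the multiset $\{p(\square)\}$. By $(*)$, the maximal strings of step $(1,\kappa)$ in this multiset correspond to the nonempty components of $\lambda$, and each contains exactly one of the points $(s_m,\vartheta_m)$. So the multiset determines the contents of each component, and hence determines $\lambda$. Cell modules over a field that have pairwise distinct central characters are simple. ∎

Thus $\mathbf\Delta(\lambda)$ has an intrinsic description. Take the simple module over $\mathbb C(z_0,\dots,z_\ell)$ with the central character given by (5). Then $\mathbf\Delta(\lambda)$ is the $\mathbf T$-submodule generated by a nonzero vector in its $1_{c_\lambda}$-part. In particular it depends only on the region.

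Suppose now that $\vartheta$ is integral. Let $V_r$ have a basis indexed by $\{j:r_j=r\}$, and put
$$G=\prod_rGL(V_r),\qquad E=\bigoplus_r\operatorname{Hom}(V_r,V_{r+1})\oplus\bigoplus_mV_{s_m}.$$
Let $\mathbb G_m^{1+\ell}$ scale the summands so that the weights of $\mathbf G=G\times\mathbb G_m^{1+\ell}$ on $E$ are the forms in $\Omega$. Let $E_c$ be the sum of the weight lines that are positive on $c$. It is stable under the upper triangular Borel subgroup, because the positive roots are positive on loadings. The cocharacter $\vartheta$ gives a map $\tilde G\to\mathbf G$, so we are in the setting of §3.

The next lemma is the deformed version of [W3, Theorem B]. We include the argument, which follows Varagnolo and Vasserot [VV].

**Lemma 5.** *The graded algebra $A$ is the specialization of $\tilde{\mathbf T}$ in the direction $\vartheta$, compatibly with polynomials and idempotents.*

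*Proof.* By the formality in Step 1 of §3, it suffices to identify $\tilde{\mathbf T}$ with $\mathbf A=\operatorname{End}^\bullet_{\mathbf G}(\mathcal L)$. The latter acts on $H^\bullet_{\mathbf G}(X)=\bigoplus_c\mathbf P1_c$.

For $\sigma\in\mathfrak W$, let $Z_\sigma\subset X_{c'}\times_EX_c$ be the part lying over the $G$-orbit of $(B,\sigma B)$. It is a vector bundle over that orbit, with fibre $E_{c'}\cap\sigma E_c$. So the classes $[\overline{Z_\sigma}]$ form a $\mathbf P$-basis of $1_{c'}\mathbf A1_c$. By the localization formula, $[\overline{Z_\sigma}]$ acts as
$$\pm\frac{\prod_{\varphi(c')>0>\varphi(\sigma c)}\varphi}{\prod_{\alpha>0,\ \sigma^{-1}\alpha<0}\alpha}\;\sigma+\sum_{\tau<\sigma}f_\tau\tau,\tag{6}$$
where the $\alpha$ are roots and the $f_\tau$ are rational functions. Hence the action is faithful.

Up to sign, $t_{c'c}$ is the action of $[Z_1]$, and $\partial_j1_c$ is the action of the class of the $\mathbb P^1$-bundle $\overline{Z_{(j,j+1)}}$ over $X_c$. The degrees agree, so $\tilde{\mathbf T}\subset\mathbf A$ as graded algebras.

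Conversely, take a generic line segment from $\sigma c$ to $c'$, and fold it into the dominant cone using $\mathfrak W$. Compose a generator $t$ for each crossing of a hyperplane $\varphi=0$ and a generator $\partial$ for each crossing of a root hyperplane. These two kinds of hyperplane are distinct because $e\ge2$. Each separating hyperplane is crossed exactly once, so the product has the form (6). It therefore differs from $\pm[\overline{Z_\sigma}]$ by a $\mathbf P$-combination of classes of smaller length. Induction on length gives $\tilde{\mathbf T}=\mathbf A$. ∎

**Theorem 6.** *Let $\mathbf T$ be the algebra of any region, specialized in any rational direction in that region. The Jantzen filtration of each standard $\mathbf T_{\mathbb C}$-module is its grading filtration. Its layers are semisimple, and their multiplicities are given by the graded decomposition numbers.*

*Proof.* By Lemma 3 and rescaling $z$, we may assume that the weighting equals the direction and is integral. By Lemma 5, $\Delta_z(\lambda)$ is an $A$-module.

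Put $c=c_\lambda$ and $\rho=(x(\square))_{\square\in\lambda}$. Then $\rho$ is integral and lies in the closure of $c$. Hence it is dominant, and $E^+\subset E_c\subset E^+\oplus E^0$. Lemma 4 and (W1) give the three hypotheses of Theorem 2.

Since $\Delta_z(\lambda)=Aw_\lambda$ and $\langle w_\lambda,w_\lambda\rangle=1$, the module $\nabla$ of Theorem 2 is the dual lattice for the cellular form. So the filtration $J^i$ of that theorem is the Jantzen filtration, which is unchanged by extending scalars to $R$. Theorem 2 identifies it with the grading filtration.

The case $i=0$ shows that the graded simple heads $L(\mu)$ are unshifted modules $D_F$. The statement on multiplicities follows. ∎

## 5. Proofs of Theorems A and B

For the weighting in (W3), the basic algebra is generated in degrees $0$ and $1$, and its standard modules are generated in degree $0$. So in that region the grading filtration of a standard module is its radical filtration.

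**Proof of Theorem B.** Consider the weighting $(k;h_1,\dots,h_\ell)$ and the weighting of (W3). Both have $\kappa>0$, and for $m<m'$ both satisfy
$$s_m-s_{m'}<(\vartheta_m-\vartheta_{m'})/\kappa<s_m-s_{m'}+e .$$
So they are regular and lie in the same region. Under (W2), the deformation in Theorem B is specialization in the direction $(k;h_1,\dots,h_\ell)$, after rescaling $z$ by $2\pi\sqrt{-1}$. Now apply Theorem 6 and (W3). ∎

**Proof of Theorem A.** The inequalities $\kappa<0$ and $\vartheta_{m+1}-\vartheta_m>(n-1)|\kappa|$ define a convex set of regular weightings. It contains $(-1;-\theta)$ and the Schur algebra weightings of (W2). After replacing $z$ by $-z$, the deformation in Theorem A is specialization in the direction $(-1;-\theta)$. By Theorem 6, the Jantzen filtration is the grading filtration.

To compute the latter, make the substitution
$$r_j\mapsto-r_j,\qquad z_0\mapsto-z_0,\qquad z_m\mapsto z_{\ell+1-m}.$$
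It changes the charge to $s^\dagger$ and the weighting to $(1;-\theta_\ell,\dots,-\theta_1)$. It preserves chambers and sends $c_\lambda$ to $c_{\lambda^\dagger}$. It matches the two sets $\Omega$, except that the forms involving $z_0$ change sign.

This sign change does not affect the graded algebra. Indeed, conjugating $\mathbf P1_c$ by the product of those forms involving $z_0$ that are positive on $c$ matches the generators up to sign. This is the orientation reversal of [W3, §2.1]. By the intrinsic description after Lemma 4, $\mathbf\Delta(\lambda)$ corresponds to $\mathbf\Delta(\lambda^\dagger)$.

The charge $s^\dagger$ is $n$-dominant. So the new weighting and the weighting of (W3) for $s^\dagger$ both satisfy $\kappa=1$ and $\vartheta_m-\vartheta_{m+1}>n-1$. They lie in the same region, and (W3) finishes the proof. ∎

**Proof of the Corollary.** The Schur functor is truncation by a self-adjoint idempotent. It takes the deformed Weyl module with its form to the deformed Specht module with its form, and it takes $L(\mu)$ to $D^\mu$ [JM]. So it carries Jantzen layers to Jantzen layers and preserves semisimplicity. ∎

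**The tie-breaking rule.** The opposite rule is obtained by numbering the components backwards, and it corresponds to the weighting $\kappa=1$, $\vartheta_m=s_m+em/\ell$. Suppose that $s$ is $n$-dominant and $m<m'$. Every $\nu$ in (4) then satisfies $\nu\le s_m-s_{m'}-e$, so $\vartheta_m-\vartheta_{m'}>\nu$ for both rules. By Lemma 3 and (W3), the two rules give the same polynomials.

## 6. The direction matters

The hypothesis on $\theta$ in Theorem A cannot be replaced by semisimplicity of the generic fibre. The following example is modelled on Williamson's example for $\mathfrak{sl}_4$ [Wi].

Take $\ell=4$, $n=2$, $\mathbf v=\zeta\exp z$ and $\mathbf u_m=\exp(\theta_mz)$, with the $\theta_m$ distinct. The generic fibre is semisimple, and the special fibre does not depend on $\theta$. Let
$$\lambda=((1),(1),\emptyset,\emptyset),\qquad\mu=(\emptyset,(1),\emptyset,(1)).$$
Write $L_1,L_2$ for the Jucys–Murphy elements. The permutation module of [DJM] attached to $\mu$ is generated by $m_\mu=(L_1-\mathbf u_3)(L_1-\mathbf u_4)$.

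Both standard $\lambda$-tableaux give semistandard tableaux of type $\mu$. So the inclusion of this permutation module in the Hecke algebra identifies the weight space $W_R(\lambda)_\mu$ with the rank two Specht module $S_R^\lambda$. The composite of this inclusion with its adjoint is $m_\mu$. Hence the two forms satisfy $\langle m_\mu u,u'\rangle_W=\langle u,u'\rangle_S$.

Modulo $z$, the module $S^\lambda_R$ is simple. Indeed, $L_1$ and $L_2$ have the single eigenvalue $1$ on it, whereas $L_2=\zeta^{\pm1}L_1$ on any one-dimensional module. It follows that $\langle\ ,\ \rangle_S$ is a scalar multiple of a unimodular form, and that $L_1-1$ is nonzero modulo $z$.

Put $p_m=\mathbf u_m-1$. On $S^\lambda_R$ we have $(L_1-\mathbf u_1)(L_1-\mathbf u_2)=0$, so
$$m_\mu=(p_1+p_2-p_3-p_4)(L_1-1)+(p_3p_4-p_1p_2).$$
Its determinant $\prod_{m\le2<m'}(p_m-p_{m'})$ has valuation $4$. Its elementary divisors are therefore $(z,z^3)$ if $\theta_1+\theta_2\ne\theta_3+\theta_4$, and $(z^2,z^2)$ otherwise.

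The directions of Theorem A belong to the first case, where $W(\lambda)_\mu$ meets two Jantzen layers. For $\theta=(0,3,1,2)$ it meets only one. In that direction the Jantzen filtration is therefore not the radical filtration.
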